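\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\FNR}{\mathrm{FNR}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\QED}{\hfill Q.E.D.}
\begin{document}

\title{\bf The limits of estimating linkage errors\\ without clerical reviews}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Producers of linked data would like to compute the rates of linkage error from the files alone, with no clerical reviews and no model for the linkage variables. We determine how far this is possible for {\it proper} linkage problems, where each record is linked to its match with probability at least $\delta$ and to at most $\Lambda$ unmatched records on average. No estimator of the error rates is uniformly consistent, even if it uses both files in full. The false negative rate can only be bracketed within a factor, and we find the best one. For blocking followed by an approximate comparison, it is exactly $e^{\Lambda}$. For exact agreement on a key, it tends to $e^{2\theta}/(I_0(2\theta)+I_1(2\theta))$ when $\delta\to1$ and $(1-\delta)\Lambda\to\theta$, where $I_0$ and $I_1$ are modified Bessel functions. Both factors are attained by the proportion of records that a {\it maximum matching} leaves out. When the two files have the same distribution, the errors of any symmetric rule can be estimated at the parametric rate. This fails once conflicting links are discarded, even if the common distribution is known.
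\end{abstract}

\section{Introduction}

The theory of Fellegi and Sunter \cite{fs} judges a record linkage by two numbers. One is the rate of false negatives, which are pairs of records from the same individual that are not linked. The other is the rate of false positives, which are links between records from different individuals. Clerical reviews can measure both, but they are expensive. Much effort has therefore gone into estimating these rates from the unlabelled files.

Opinions differ on whether this can be done. The classical solutions assume that the linkage variables are conditionally independent \cite{fs}, or they need training data \cite{br}. Winkler \cite{winkler} argued from examples that the general problem is likely impossible without training data. Dasylva, Goussanou, Ajavon and Abousaleh \cite{dgaa} proposed a way forward. They defined the class of proper linkage problems, which leaves the dependence among the variables free, and they modelled the number of links from a record by a finite mixture. This model extends that of Blakely and Salmond \cite{bs}. It is identified \cite{dgaa}, it gives consistent estimators when the limiting mixture is finite \cite{dg22}, and it has been applied to blocking \cite{dg21} and to capture-recapture \cite{dgn}. Robach, Hof and van de Wiel \cite{rhv} take another route, which is to add synthetic records to one file and count how many become linked. Each of these methods has assumptions of its own, and none says how much the files themselves reveal about the errors. The negative results that we know of address other questions, namely the accuracy of the links \cite{jld} and the detection of dependence between the files when the joint distribution is known \cite{jwx}.

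This paper answers the question for proper problems. We prove that the error rates cannot be estimated consistently, as Winkler expected, and we measure the uncertainty that remains. It depends sharply on whether the linkage rule is an equivalence relation. If it is not, the false negative rate is determined only up to the factor $e^\Lambda$, however good the data are known to be. If it is, as with a blocking key, the factor tends to one as the data improve. A single statistic, which needs no model fitting, attains the factor in both cases. We then show that the obstacle is the unknown difference between the distributions of the two files, and that one-to-one linkages face a second obstacle, which persists when both distributions are known.

Section~\ref{sec:notation} gives the setting and two measures of accuracy. Section~\ref{sec:matching} bounds the false negative rate through a maximum matching. Section~\ref{sec:estimation} contains the main results. Section~\ref{sec:example} gives numerical examples and Section~\ref{sec:conclusion} concludes. The supplementary material contains the proofs.

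\section{Notation and assumptions}\label{sec:notation}

{\it Notation}: The setting is that of \cite{dgaa}. There are $N$ individuals and two registers. Individual $i$ has record $v_i$ in register $A$ and record $v'_{\pi(i)}$ in register $B$, both in a finite set $\cV_N$. The pairs $(v_i,v'_{\pi(i)})$ are independent with a common unknown distribution $P$, which we call the {\it problem}. Its marginals are $P_A$ and $P_B$. The permutation $\pi$ is uniform, unobserved and independent of the pairs. An {\it estimator} is any function of the two complete registers.

{\it Rules and neighbours}: A {\it rule} is a known map $L_N:\cV_N\times\cV_N\to\{0,1\}$. It links $v_i$ and $v'_j$ if $L_N(v_i,v'_j)=1$, and $v'_j$ is then a {\it neighbour} of $v_i$. Let $\cB_N(v)=\{v':L_N(v,v')=1\}$ and
\[
p_N(v)=\Pr\big(v'_{\pi(i)}\in\cB_N(v)\mid v_i=v\big),\qquad \lambda_N(v)=P_B(\cB_N(v)).
\]
Let $F_N$ be the distribution of $(p,\lambda)=(p_N(v_i),(N-1)\lambda_N(v_i))$. The false negative rate is $\FNR=1-E[p]$. The expected number of false positives per record is $E[\lambda]$, which is $N-1$ times the false positive rate.

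{\it Proper problems}: Fix $0<\delta<1$ and $\Lambda>0$, and write $\eta=1-\delta$. The class $\cP_N(\delta,\Lambda)$ consists of the problems such that
\begin{equation}\label{eq:proper}
p_N(v)\ge\delta\quad\mbox{and}\quad (N-1)\lambda_N(v)\le\Lambda\qquad\mbox{whenever }P_A(v)>0 .
\end{equation}
In \cite{dgaa} it is also assumed that $F_N$ does not change with $N$. This is no restriction at a given population size, so we omit it and ask for guarantees that hold over the whole class.

{\it Blocked rules}: Large linkages usually require agreement on a blocking key and then compare the other variables. Accordingly, we call the rule {\it blocked} if $\cV_N=\{1,\ldots,K_N\}\times\mathcal W_N$ with $K_N/N\to\infty$, and
\[
L_N\big((k,\omega),(k',\omega')\big)=I(k=k')\,c_N(\omega,\omega'),
\]
where $c_N$ is any $\{0,1\}$-valued function with $c_N(\omega,\omega)=1$. Here $K_N$ counts the possible values of the key, most of which need not occur. A blocked rule is {\it exact} if $L_N$ is an equivalence relation for every $N$. This means that it requires agreement on some derived key, such as a phonetic code combined with a birth date. It is {\it approximate} if $L_N$ is never an equivalence relation. Examples are agreement on two variables out of three, and agreement on age within one year.

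{\it Measures of accuracy}: The best absolute accuracy is the minimax risk
\[
R_N(\delta,\Lambda)=\inf_{T}\ \sup_{P\in\cP_N(\delta,\Lambda)}E\,|T-\FNR| ,
\]
where the infimum is over all estimators. Since error rates are often small, relative accuracy matters as well. Say that a factor $\rho\ge1$ is {\it attainable} if there are estimators $T_N$ such that, for every $\phi>0$,
\[
\inf_{P\in\cP_N(\delta,\Lambda):\ \FNR\ge\phi}\Pr\big(T_N\le\FNR\le\rho\,T_N\big)\longrightarrow1 .
\]
Let $\rho^*(\delta,\Lambda)$ be the infimum of the attainable factors. A uniformly consistent estimator would give $R_N\to0$ and $\rho^*=1$.

\section{Linkage errors and maximum matchings}\label{sec:matching}

The links form a bipartite graph between the two registers. A {\it matching} is a set of links in which no record appears twice. Define
\[
D_N=1-\frac{\mbox{size of a maximum matching}}{N}.
\]
If $L_N$ is an equivalence relation and class $k$ contains $A_k$ records from register $A$ and $B_k$ from register $B$, this is simply
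\[
D_N=\frac1{2N}\sum_k|A_k-B_k| .
\]
The true positives form a matching, so $ND_N$ never exceeds the number of false negatives. This is the same reasoning as in the method of bounds for aggregate data \cite{dd}. The first theorem limits how far $D_N$ can fall short. It involves
\begin{equation}\label{eq:beta}
\beta(\theta)=e^{-2\theta}\big(I_0(2\theta)+I_1(2\theta)\big),\qquad I_r(2\theta)=\sum_{j\ge0}\frac{\theta^{2j+r}}{j!\,(j+r)!}.
\end{equation}
We have $\beta(\theta)=1-\theta+O(\theta^2)$ near zero and $\beta(\theta)\sim(\pi\theta)^{-1/2}$ at infinity.

\begin{theorem}\label{th:upper}
Let $L_N$ be any rule, $N>\Lambda+1$ and $P\in\cP_N(\delta,\Lambda)$. Then $\Var(D_N)\le1/N$ and
\[
\Big(1-\frac{\Lambda}{N-1}\Big)^{N-1}\FNR\ \le\ E[D_N]\ \le\ \FNR .
\]
If $L_N$ is an equivalence relation, then also
\[
E[D_N]\ \ge\ \beta(\theta_N)\,\FNR-N^{-1/2},\qquad \theta_N=\frac{\eta\Lambda}{\delta}\cdot\frac{N}{N-1}.
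\]
\end{theorem}

With Chebyshev's inequality, this gives a confidence interval for the false negative rate that is valid for finite $N$ under (\ref{eq:proper}) alone. For large $N$ it is close to $[D_N,\,e^\Lambda D_N]$ in general, and to $[D_N,\,D_N/\beta(\eta\Lambda/\delta)]$ for an equivalence relation.

\section{Estimation}\label{sec:estimation}

The statistic $D_N$ discards almost everything in the registers, and the above intervals do not shrink as $N$ grows. We now show that no other use of the data removes this limitation.

\subsection{No consistent estimator}

The first result needs no structure at all. It applies to every rule that is useful for at least one population.

\begin{theorem}\label{th:any}
Let $(L_N)$ be any rules such that $\cP_N(\delta,\Lambda_0)$ is nonempty for all large $N$. If $\Lambda\ge16\Lambda_0/\delta^2$, then $\liminf_{N}R_N(\delta,\Lambda)>0$.
\end{theorem}

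The proof builds two random populations, each with a false negative rate that converges to a constant. The two constants differ, and yet the total variation distance between the distributions of the registers tends to zero.

\subsection{The best possible accuracy}

For blocked rules the conclusion holds for all $\delta$ and $\Lambda$, and the loss of information can be measured. Write $R_N\asymp r$ if $cr\le\liminf_N R_N\le\limsup_N R_N\le2r$, where $c>0$ is an absolute constant. The following is the main result.

\begin{theorem}\label{th:main}
Let $0<\delta<1$, $\eta=1-\delta$ and $\Lambda>0$.
\begin{itemize}
\item[(a)] For every approximate blocked rule,
\[
\rho^*(\delta,\Lambda)=e^{\Lambda}\qquad\mbox{and}\qquad R_N(\delta,\Lambda)\asymp\eta\min(1,\Lambda).
\]
\item[(b)] For every exact blocked rule,
\[
1<\rho^*(\delta,\Lambda)\le\frac1{\beta(\eta\Lambda/\delta)}\qquad\mbox{and}\qquad R_N(\delta,\Lambda)\asymp\eta\min(1,\eta\Lambda).
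\]
Moreover, if $\eta\to0$ and $\eta\Lambda\to\theta\in[0,\infty]$, then
\[
\rho^*(\delta,\Lambda)\longrightarrow\frac1{\beta(\theta)}=\frac{e^{2\theta}}{I_0(2\theta)+I_1(2\theta)},
\]
where the limit is infinite for $\theta=\infty$.
\end{itemize}
All the upper bounds are obtained from $D_N$.
\end{theorem}

The lower bounds on $R_N$ in Theorems~\ref{th:any} and~\ref{th:main} also hold for estimating $E[\lambda]$, so they apply to false positives as well.

The difference between the two cases has a simple source. A false negative leaves two records without their partners, and it is hidden from $D_N$ when these records can be paired off in another way. Under an approximate rule, a single correctly linked individual who resembles both records is enough. The chance that there is no such individual may be as low as $e^{-\Lambda}$. Under an exact rule, a record that leaves a block creates an imbalance, which only another false negative can repair. Hence the relevant quantity is $\eta\Lambda$ in place of $\Lambda$. The content of the theorem is that what is hidden from $D_N$ can be hidden from every estimator.

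\subsection{The role of finite mixtures}\label{sec:mixtures}

These results do not contradict \cite{dgaa,dg22}, where the limit of $F_N$ has a fixed finite number of atoms. They show that this assumption carries real information and cannot be treated as a harmless approximation. Indeed, Theorems~\ref{th:any} and~\ref{th:main} remain true if $F_N$ is known to have at most $C(\log N)^3$ atoms, for a large enough absolute constant $C$ (Lemma~\ref{lem:transfer}). Link \cite{link} found a similar dependence on the mixing family in capture-recapture.

Even a mixture with two components is not identified among all mixtures. Let $\Delta_x$ denote the unit mass at $x$. For $\delta\le p<1$, $0<\ell_0<\ell<\Lambda$ and $q=e^{\ell_0-\ell}$, consider the mixing distributions proportional to
\[
\Delta_{(p,\ell)}+pq\,\Delta_{(1,\ell_0)}
\qquad\mbox{and}\qquad
p\,\Delta_{(1,\ell)}+q\,\Delta_{(p,\ell_0)}+(1-p)\int_{\ell_0}^{\ell}e^{\lambda-\ell}\Delta_{(1,\lambda)}\,d\lambda .
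\]
In the model of \cite{dgaa}, a component $(p,\lambda)$ has the generating function $(1-p+pz)e^{\lambda(z-1)}$. Direct integration shows that the two mixtures give the same distribution for the number of neighbours, while their false negative rates have the ratio $e^{\ell-\ell_0}$. This ratio can be arbitrarily close to $e^{\Lambda}$ for every $\delta$. Thus the gain in Theorem~\ref{th:main}(b) comes from information that the mixture model leaves unused, which is the comparison of the two block sizes.

\subsection{Registers with the same distribution}

Some further assumption is needed for consistency. A natural one is $P_A=P_B$. It holds when both registers record the same population through the same process, and it does not restrict the dependence among the variables. For a symmetric rule, one may then link each register to itself to see how many links arise by chance. Let
\[
S_N=1-\frac1N\Big(\sum_{i,j}L_N(v_i,v'_j)-\sum_{i<j}L_N(v_i,v_j)-\sum_{i<j}L_N(v'_i,v'_j)\Big).
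\]
This contrast is familiar from kernel two-sample tests \cite{gretton}. For an equivalence relation it reduces to $S_N=\sum_k(A_k-B_k)^2/(2N)$. For $0\le\varepsilon\le1/2$, let $\cP_N^\varepsilon$ be the set of problems in $\cP_N(\delta,\Lambda)$ such that $|P_A(v)-P_B(v)|\le\varepsilon P_B(v)$ for all $v$.

\begin{theorem}\label{th:equal}
For every symmetric rule and every $P\in\cP_N^\varepsilon$,
\[
|E[S_N]-\FNR|\le\frac{\Lambda\varepsilon^2}{2},\qquad
\Var(S_N)\le\frac1N\Big(\frac12+2\varepsilon\Lambda+\sqrt{5\Lambda}\Big)^2 .
\]
Conversely, for a blocked rule and $0<\varepsilon\le\min(1/2,\eta,1/\Lambda)$, the lower limit of the minimax risk over $\cP_N^\varepsilon$ is at least $\Lambda\varepsilon^2/432$.
\end{theorem}

With equal marginals, $S_N$ is thus unbiased with variance $O(1/N)$. This is the precision that was sought in the conclusion of \cite{dgaa}. With slightly unequal marginals its bias is of second order, and no estimator can do better by more than a constant factor.

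\subsection{Conflict resolution}

Many linkages allow at most one link per record. The simplest way to enforce this is to {\it retain} a link only if neither of its records has another link. The decision on a pair then involves other records, a case that is excluded in \cite{dgaa,dgn}. The next result shows that this case is harder for every method.

\begin{theorem}\label{th:conflict}
Consider a symmetric approximate blocked rule, and any $\delta$ and $\Lambda$. Let $\tau$ be the probability that the two records of an individual form a retained link. There are distributions $Q_N$, each uniform on a subset of $\cV_N$, such that
\[
\liminf_N\ \inf_T\ \sup_{P\in\cP_N(\delta,\Lambda):\ P_A=P_B=Q_N}E\,|T-\tau|>0 .
\]
The same holds for the expected number of retained false links per record.
\end{theorem}

Here the estimator knows $Q_N$, so it can draw as many perfect synthetic records as it wishes. Hence the accuracy of the synthesiser cannot by itself justify methods like that of \cite{rhv} for one-to-one linkages. They need further conditions, on the linkage or on the matched pairs.

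\section{Numerical examples}\label{sec:example}

The ambiguity occurs at ordinary error rates. In the construction (\ref{eq:expbox}) below, take the intervals $[0,0.1]$ for $s$, $[0,2]$ for $t$ and $[0.3,1.3]$ for $a$ and $b$. For any approximate blocked rule, this gives two populations in $\cP_N(0.75,5)$ that cannot be told apart. Their false negative rates tend to $4.732/198.97\approx2.4\%$ and $1.117/198.97\approx0.6\%$.

The type of rule can matter a great deal. With $\Lambda=5$ and $\delta=0.98$, the best factor for an approximate rule is $e^5\approx148$. For an exact rule it is below $1.11$. The limiting factor $1/\beta(\theta)$ is about $1.10$, $1.48$ and $1.91$ for $\theta=0.1$, $0.5$ and $1$.

\section{Conclusion}\label{sec:conclusion}

Two unlabelled registers do not determine the errors of their linkage, but they bound them, and a maximum matching gives the best bounds in the worst case. For a blocking key applied to good data, the bounds are tight enough to serve as an estimate. For an approximate rule they may be very wide. An estimate that always claims more accuracy must rest on reviews or on a further assumption, such as a finite mixture or equal marginals.

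The constants are worst-case values. The factor $e^\Lambda$ is approached by problems whose false negative rate is small, though fixed as $N$ grows, and a particular pair of registers may allow a shorter interval. For exact rules, we have found $\rho^*$ only in the limit $\delta\to1$, and its value at a fixed $\delta$ remains open. The lower bounds carry over to any larger model, for example with duplicates or undercoverage. The upper bounds would have to be reworked there.

\bigskip
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

Section~\ref{sec:p1} proves Theorem~\ref{th:upper}. Section~\ref{sec:twins} gives the two lemmas behind the lower bounds. The later sections prove Theorems~\ref{th:any} to~\ref{th:conflict} in order.

We write $(x_i,y_i)=(v_i,v'_{\pi(i)})$. We use the Efron--Stein inequality in the following form \cite[Section 3.1]{blm}. If $Y$ is a function of independent variables and $Y_i$ is a function of all of them except the $i$-th, then $\Var(Y)\le\sum_iE[(Y-Y_i)^2]$.

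\section{Proof of Theorem 1}\label{sec:p1}

For any set of individuals, let $Y$ be their number minus the size of a maximum matching between their records. Removing an individual removes two records, which lowers that size by 0, 1 or 2. So $Y$ changes by at most one, and $\Var(D_N)\le1/N$ by the Efron--Stein inequality.

The true positives form a matching, so $E[D_N]\le\FNR$. A record without neighbours is left out of every matching, so
\[
E[D_N]\ge E\big[(1-p_N(x_1))(1-\lambda_N(x_1))^{N-1}\big]\ge\Big(1-\frac\Lambda{N-1}\Big)^{N-1}\FNR .
\]

Now let $L_N$ be an equivalence relation, suppose that $\FNR>0$, and write $\theta=\theta_N$. Let $U_k$ count the individuals with $x_i$ in class $k$ and $y_i$ outside it, and let $V_k$ count those with $y_i$ in class $k$ and $x_i$ outside it. Then $Y=\sum_k(U_k-V_k)_+$. The means $d_k=E[U_k]$ and $e_k=E[V_k]$ satisfy $\sum_kd_k=\sum_ke_k=N\,\FNR$. If $d_k>0$, then (\ref{eq:proper}) gives
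\[
d_k\le\frac\eta\delta\,N\Pr(x_1\mbox{ and }y_1\mbox{ are in class }k)\le\theta .
\]
Replace the number of individuals by an independent Poisson variable $N'$ with mean $N$. This changes $E[Y]$ by at most $E|N'-N|\le\sqrt N$, and it makes $U_k$ and $V_k$ independent Poisson variables. Hence
\begin{equation}\label{eq:poisson}
N E[D_N]\ge N\,\FNR-\sum_kg(d_k,e_k)-\sqrt N ,
\end{equation}
where $g(d,e)=E[\min(U,V)]$ for independent Poisson variables $U$ and $V$ with means $d$ and $e$.

We need two properties of $g$. First, $\partial g/\partial e=\Pr(U>V)$, so $g$ is nondecreasing and concave in $e$. Second, $g(rd,re)\le rg(d,e)$ for $0<r\le1$. To see this, keep each unit counted by $U$ or $V$ with probability $r$. Given $(U,V)$, the minimum of the thinned counts has mean at most $\min(rU,rV)$. The second property, followed by Jensen's inequality with weights proportional to $d_k$, gives
\[
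\sum_kg(d_k,e_k)\le\sum_{k:\,d_k>0}\frac{d_k}\theta\,g\Big(\theta,\frac{\theta e_k}{d_k}\Big)\le\frac{N\,\FNR}{\theta}\,g(\theta,\theta).
\]
When $d=e=\theta$, the identity $E[Uh(U)]=\theta E[h(U+1)]$ yields
\begin{equation}\label{eq:skellam}
E(U-V)_+=\theta\Pr(U+1>V)-\theta\Pr(U>V+1)=\theta\Pr(U-V\in\{0,1\})=\theta\beta(\theta).
\end{equation}
So $g(\theta,\theta)=\theta(1-\beta(\theta))$, and (\ref{eq:poisson}) gives the result. \QED

Since $\min(U,V)\le UV$, we also obtain $1-\beta(\theta)\le\min(1,\theta)$.

\section{Populations that cannot be told apart}\label{sec:twins}

The lower bounds use Le Cam's method with two prior distributions, together with Poisson sampling, as is common for functionals of large discrete distributions \cite{wy}. The work lies in constructing the priors.

{\it Patterns}: A {\it pattern} is a square matrix $\Gamma$ of zeros and ones. The rule {\it contains $K$ copies} of $\Gamma$ if there are distinct values $x_{k,i}$ and distinct values $y_{k,j}$, for $1\le k\le K$, such that $L_N(x_{k,i},y_{l,j})=I(k=l)\Gamma_{ij}$.

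{\it Tables}: A {\it table} is a nonnegative matrix $\mu$ of the same size as $\Gamma$, with total $|\mu|>0$. It is {\it admissible} if, for every row $i$,
\[
\sum_j\Gamma_{ij}\mu_{ij}\ge\delta\sum_j\mu_{ij}\qquad\mbox{and}\qquad\sum_j\Gamma_{ij}\sum_{i'}\mu_{i'j}<\Lambda .
\]
Tables $\mu^1,\ldots,\mu^K$ with $m=\sum_k|\mu^k|$ define the problem that gives probability $\mu^k_{ij}/m$ to $(x_{k,i},y_{k,j})$. Its false negative rate is $\sum_kf_\Gamma(\mu^k)/m$, where $f_\Gamma(\mu)=\sum_{i,j}(1-\Gamma_{ij})\mu_{ij}$.

{\it Twins}: Fill the cells with independent Poisson counts with means $\mu_{ij}$. The row and column totals, or {\it margins}, have the generating function $\exp\sum_{i,j}\mu_{ij}(Z_{ij}-1)$, where $Z_{ij}=z_iz'_j$. For a finite signed measure $G$ with compact support, let
\[
\widehat G=\int\exp\Big(\sum_{i,j}\mu_{ij}(Z_{ij}-1)\Big)\,dG(\mu).
\]
We use the same notation for measures on some of the cells, so that products of measures correspond to products of transforms. Two nonzero positive measures $G_0$ and $G_1$ are {\it twins} if $\widehat G_0=\widehat G_1$ for all $z$ and $z'$. They then have the same mass, the same mixed distribution of the margins, and the same integral of $|\mu|$.

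\begin{lemma}\label{lem:transfer}
Let $G_0$ and $G_1$ be twins on a compact set $\cC$ of admissible tables, and let $f$ be continuous on $\cC$. Put
\[
\phi_r=\frac{\int f\,dG_r}{\int|\mu|\,dG_r},\qquad \bar m=\frac{\int|\mu|\,dG_0}{G_0(\cC)},\qquad K=\lfloor N/\bar m\rfloor .
\]
Suppose that the rule contains $K$ copies of $\Gamma$ for all large $N$. Then, for large $N$, there are priors $\Pi_0$ and $\Pi_1$ on $\cC^K$ with the following properties.
\begin{itemize}
\item[(i)] On the support of $\Pi_r$, the problem is in $\cP_N(\delta,\Lambda)$. Moreover $m/N\to1$ and $\sum_kf(\mu^k)/m\to\phi_r$, uniformly on this support.
\item[(ii)] The total variation distance between the distributions of the registers under $\Pi_0$ and $\Pi_1$ tends to zero.
\item[(iii)] If $\Gamma$ has two rows, then $F_N$ has at most $C(\log N)^3$ atoms, for an absolute constant $C$.
\end{itemize}
\end{lemma}

\underline{Proof}: Normalize the twins to have mass one, and let $J=\lceil\log N\rceil$. By Carath\'eodory's theorem, there is a finitely supported probability measure $G'_r$ on $\cC$ that agrees with $G_r$ on the integrals of $f$ and $|\mu|$, and on the probability of every value of the margins with total at most $J$. For two rows there are at most $(J+1)^3$ such values, so $(J+1)^3+3$ atoms suffice. Each distinct table contributes at most two atoms to $F_N$, which will give (iii).

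Under $G'_0$ and $G'_1$, the distributions of the margins agree on totals up to $J$. Their total variation distance is therefore at most $(\max_{\cC}|\mu|)^{J+1}/(J+1)!=o(N^{-2})$.

In experiment $r$, draw $\mu^1,\ldots,\mu^K$ independently from $G'_r$ and fill all the cells with Poisson counts. The joint distributions of all the margins in the two experiments are at distance $o(1/N)$. The grand total $N'$ is a function of the margins. Given the tables, it is Poisson with mean $m$, where $E[m]=N+O(1)$ and $\Var(m)=O(N)$. Chebyshev's inequality and Stirling's formula give $\Pr(N'=N)\ge c_1N^{-1/2}$ for some $c_1>0$. Hence the distance is still $o(1)$ after conditioning on $N'=N$.

Given the tables and $N'=N$, the cell counts are those of $N$ independent individuals from the associated problem. The margins give the number of times that each value occurs in each register. Given these numbers, the two registers are in independent uniformly random orders, whatever the problem. So (ii) holds if the prior is the conditional distribution of the tables given $N'=N$.

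By Hoeffding's inequality, the event
\[
|m-N|\le N^{3/4},\qquad\Big|\sum_kf(\mu^k)-K\int f\,dG_r\Big|\le N^{3/4}
\]
fails with probability $O(e^{-c_2\sqrt N})$, where $c_2>0$. This probability is still $o(1)$ given $N'=N$. Let $\Pi_r$ be the above prior conditioned on this event, which preserves (ii). The limits in (i) follow. Admissibility gives $p_N\ge\delta$. By compactness, it also gives $m\lambda_N\le\Lambda'$ for some $\Lambda'<\Lambda$, so (\ref{eq:proper}) holds for large $N$. \QED

{\it Consequences}: Take $f=f_\Gamma$ and suppose that $\phi_0>\phi_1$. Then
\begin{equation}\label{eq:lecam}
\liminf_NR_N(\delta,\Lambda)\ge\frac{\phi_0-\phi_1}2\qquad\mbox{and}\qquad\rho^*(\delta,\Lambda)\ge\frac{\phi_0}{\phi_1}.
\end{equation}
The first bound follows from (i), (ii) and the inequality $|T-\phi_0|+|T-\phi_1|\ge\phi_0-\phi_1$.

For the second, note that $\phi_1>0$. Indeed, under $G_0$ there is a positive probability of a single individual, located in a cell with $\Gamma_{ij}=0$. The margins reveal this event, so it is also possible under $G_1$. Now let $T_N$ attain the factor $\rho$. With probability tending to one, $T_N\le\phi_1+o(1)$ under $\Pi_1$ and $\rho T_N\ge\phi_0-o(1)$ under $\Pi_0$. By (ii) these two events intersect, so $\rho\phi_1\ge\phi_0$.

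The first bound also holds for $E[\lambda]$. The average number of neighbours $\bar n$ has mean $1-\FNR+E[\lambda]$. In the problems of Lemma~\ref{lem:transfer}, each copy of the pattern has probability $O(1/N)$, so $\Var(\bar n)=O(1/N)$ by the Efron--Stein inequality. Any estimator $T$ of $E[\lambda]$ thus gives the estimator $1-\bar n+T$ of $\FNR$, with the same limiting risk.

{\it Tables with two rows}: Index the rows and columns by 0 and 1, and write
\[
\mu=\begin{pmatrix}s&a\\ b&t\end{pmatrix},\qquad
\Gamma^{\rm ex}=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\Gamma^{\rm ap}=\begin{pmatrix}0&1\\1&1\end{pmatrix}.
\]
Then $f_\Gamma=s+t$ for $\Gamma^{\rm ex}$ and $f_\Gamma=s$ for $\Gamma^{\rm ap}$. Our twins come from the identity
\begin{equation}\label{eq:move}
Z_{00}Z_{11}=Z_{01}Z_{10},
\end{equation}
which expresses the basic move between contingency tables with equal margins \cite{ds}. If $u$ is the uniform distribution on an interval $[l,l+w]$, let
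\[
u^*=u+(\Delta_{l+w}-\Delta_l)/w .
\]
Direct integration gives $\widehat{u^*}=Z\,\widehat u$, where $Z$ is the variable of the cell concerned. The signed measure $u^*$ has mass one and total variation norm $1+2/w$, and its mean exceeds that of $u$ by one.

\begin{lemma}\label{lem:box}
Let $\ell>0$ and $0<\varepsilon,\varepsilon'\le1$. There are twins on the box
\[
s\in[0,\varepsilon\ell],\qquad t\in[0,\varepsilon'\ell],\qquad a,b\in[\ell,2\ell]
\]
such that $\phi_0>\phi_1$ for both patterns, with $f=f_\Gamma$. If $\max(\varepsilon,\varepsilon')\,\ell\le1$, then $\phi_0-\phi_1\ge\varepsilon\varepsilon'\ell/54$. The box is admissible for $\Gamma^{\rm ex}$ if $\varepsilon,\varepsilon'\le\eta$ and $3\ell<\Lambda$. It is admissible for $\Gamma^{\rm ap}$ if $\varepsilon\le\eta$ and $6\ell<\Lambda$.
\end{lemma}

\underline{Proof}: Let $u_s,u_t,u_a,u_b$ be uniform on the four intervals, and let
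\[
\sigma=u_s^*\otimes u_t^*\otimes u_a\otimes u_b-u_s\otimes u_t\otimes u_a^*\otimes u_b^* .
\]
Then $\widehat\sigma=0$ by (\ref{eq:move}), and $\int s\,d\sigma=\int t\,d\sigma=1$. The positive and negative parts $G_0$ and $G_1$ of $\sigma$ are thus twins, and $\phi_0-\phi_1\ge1/\int|\mu|\,dG_0$.

If $\max(\varepsilon,\varepsilon')\ell\le1$, each of the two products has total variation norm at most $9/(\varepsilon\varepsilon'\ell^2)$. The mass of $G_0$ is half the norm of $\sigma$, so it obeys the same bound. Since $|\mu|\le6\ell$, the stated inequality follows. Admissibility follows from $1/(1+\eta)\ge\delta$ and from the fact that each column total is at most $3\ell$. \QED

\section{Proof of Theorem 2}

Take a problem in $\cP_N(\delta,\Lambda_0)$ and draw $n=\lfloor\delta(N-1)/(2\Lambda_0)\rfloor$ independent pairs $(x_i,y_i)$ from it. On average, at least $\delta n$ of them are linked. On average, there are at most $n^2\Lambda_0/(N-1)\le\delta n/2$ links $(x_i,y_j)$ with $i\ne j$.

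Discard the pairs that are not linked, and one pair for each link with $i\neq j$. For some outcome, at least $\delta n/2$ pairs remain. They satisfy $L_N(x_i,y_j)=I(i=j)$, so the $x_i$ are distinct and so are the $y_i$. Grouping them by twos gives $\delta^2N/(8\Lambda_0)-O(1)$ copies of $\Gamma^{\rm ex}$.

Apply Lemma~\ref{lem:box} with $\varepsilon=\varepsilon'=\eta$ and $\ell=5\Lambda_0/\delta^2$. The box is admissible because $3\ell<\Lambda$. Since $|\mu|\ge2\ell$, Lemma~\ref{lem:transfer} needs at most $\delta^2N/(10\Lambda_0)$ copies, and these are available for large $N$. The result follows from (\ref{eq:lecam}). \QED

\section{Proof of Theorem 3}

{\it Upper bounds}: Take $T_N=D_N/(1+\varepsilon)$, where $\varepsilon>0$ is arbitrarily small. Theorem~\ref{th:upper} and Chebyshev's inequality give $\rho^*\le e^\Lambda$ for every rule, and $\rho^*\le1/\beta(\eta\Lambda/\delta)$ for exact rules.

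Since $\FNR\le\eta$, the limiting risk of $D_N$ is at most $\eta(1-e^{-\Lambda})\le\eta\min(1,\Lambda)$. For exact rules it is also at most $\eta\min(1,\eta\Lambda/\delta)$. Using the first bound when $\delta<1/2$ and the second otherwise, it is then at most $2\eta\min(1,\eta\Lambda)$.

{\it Copies of the patterns}: Every blocked rule contains $\lfloor K_N/2\rfloor$ copies of $\Gamma^{\rm ex}$. Fix any $\omega$ and take
\begin{equation}\label{eq:copies}
x_{k,0}=y_{k,1}=(2k-1,\omega),\qquad x_{k,1}=y_{k,0}=(2k,\omega).
\end{equation}
An approximate rule contains $K_N$ copies of $\Gamma^{\rm ap}$, one under each key. If $c_N$ is not transitive, choose values with $c_N(\omega_1,\omega_2)=c_N(\omega_2,\omega_3)=1$ and $c_N(\omega_1,\omega_3)=0$, and use the rows $(\omega_1,\omega_2)$ and the columns $(\omega_3,\omega_2)$. If $c_N$ is not symmetric, choose values with $c_N(\omega_1,\omega_2)=1$ and $c_N(\omega_2,\omega_1)=0$, and use the rows $(\omega_2,\omega_1)$ and the columns $(\omega_1,\omega_2)$. Since $K_N/N\to\infty$, there are always enough copies for Lemma~\ref{lem:transfer}.

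{\it Lower bounds on the risk}: For (a), use Lemma~\ref{lem:box} with $\varepsilon=\eta$, $\varepsilon'=1$ and $\ell=\min(1,\Lambda)/7$. For (b), use it with $\varepsilon=\varepsilon'=\eta$ and $\ell=\min(\Lambda,1/\eta)/4$. Then (\ref{eq:lecam}) gives both lower bounds with $c=1/756$. It also gives $\rho^*>1$.

{\it The factor for approximate rules}: Let $\gamma$ be the measure with density $e^x$ on an interval $[l,r]$, and let $\gamma^*=e^r\Delta_r-e^l\Delta_l$. Then $\widehat{\gamma^*}=e^{rZ}-e^{lZ}=Z\,\widehat\gamma$. For any four intervals, the signed measure
\begin{equation}\label{eq:expbox}
\gamma_s^*\otimes\gamma_t^*\otimes\gamma_a\otimes\gamma_b-\gamma_s\otimes\gamma_t\otimes\gamma_a^*\otimes\gamma_b^*
\end{equation}
therefore has a zero transform, by (\ref{eq:move}). Expand it into eight terms. Let $G_0$ be the sum of the four positive terms, and let $-G_1$ be the sum of the four negative ones. These measures are twins.

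Fix $0<\ell<\Lambda$, and choose the intervals $[0,w^3]$ for $s$, $[0,\ell]$ for $t$ and $[w,2w]$ for $a$ and $b$. The box is admissible for $\Gamma^{\rm ap}$ once $w^2\le\eta$ and $\ell+4w+w^3<\Lambda$. Let $w\to0$. The terms from the second product contribute $O(w^6)$ to $\int s\,dG_r$. In the first product, only two terms have $s\neq0$. The one at $(s,t)=(w^3,\ell)$ has coefficient $e^{w^3+\ell}$, and the one at $(w^3,0)$ has coefficient $-e^{w^3}$. The mass of $\gamma_a\otimes\gamma_b$ is $w^2(1+O(w))$. Hence
\[
\int s\,dG_0=w^5\big(e^\ell+O(w)\big),\qquad\int s\,dG_1=w^5\big(1+O(w)\big).
\]
For each fixed small $w$, (\ref{eq:lecam}) gives $\rho^*\ge e^\ell+O(w)$. Letting $w\to0$ and then $\ell\to\Lambda$ completes (a).

{\it The factor for exact rules}: The upper bound tends to $1/\beta(\theta)$, which settles the case $\theta=0$. Otherwise fix $0<\vartheta<\theta$. It suffices to prove that $\liminf\rho^*\ge1/\beta(\vartheta)$.

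We first construct two measures for $(s,t)$. On the square $[0,\vartheta]^2$, let
\[
\kappa(s,t)=\sum_{j\ge0}\frac{\big((\vartheta-s)(\vartheta-t)\big)^j}{(j!)^2}.
\]
This is the classical Riemann function of the telegraph equation. It satisfies $\partial_s\partial_t\kappa=\kappa$, it is nonincreasing in each variable, and it equals one when $s=\vartheta$ or $t=\vartheta$.

Let $H$ be the measure with density $e^{s+t-2\vartheta}\kappa(s,t)$ on the square, and let $\Phi(s,t)=e^{sZ_{00}+tZ_{11}}$. We have
\[
(Z_{00}Z_{11}-1)\,\kappa\Phi=\partial_s(\kappa\,\partial_t\Phi)-\partial_t(\Phi\,\partial_s\kappa).
\]
Integrating over the square, and then by parts along the side $s=0$, gives
\begin{align*}
e^{2\vartheta}(Z_{00}Z_{11}-1)\widehat H={}&\Phi(\vartheta,\vartheta)+\kappa(0,0)\Phi(0,0)-\Phi(\vartheta,0)-\Phi(0,\vartheta)\\
&+\int_0^\vartheta\partial_s\kappa(s,0)\,\Phi(s,0)\,ds+\int_0^\vartheta\partial_t\kappa(0,t)\,\Phi(0,t)\,dt .
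\end{align*}
Now $\Phi(s,t)$ is the transform of $e^{s+t}\Delta_{(s,t)}$, and the derivatives of $\kappa$ are nonpositive. Therefore
\begin{equation}\label{eq:riemann}
(Z_{00}Z_{11}-1)\widehat H=\widehat\nu_0-\widehat\nu_1,\qquad
\nu_0=\Delta_{(\vartheta,\vartheta)}+e^{-2\vartheta}\kappa(0,0)\Delta_{(0,0)},
\end{equation}
where $\nu_1$ is a positive measure on the two sides of the square where $st=0$.

Let $U$ and $V$ be independent Poisson variables with means $s$ and $t$. Setting $Z_{11}=1/Z_{00}$ in (\ref{eq:riemann}) shows that $\nu_0$ and $\nu_1$ give the same mixture of distributions for $U-V$. When $st=0$, we have $E|U-V|=s+t$. With (\ref{eq:skellam}), it follows that
\begin{equation}\label{eq:masses}
\int(s+t)\,d\nu_0=2\vartheta,\qquad\int(s+t)\,d\nu_1=\int E|U-V|\,d\nu_0=2\vartheta\beta(\vartheta).
\end{equation}

Next we add the cells $a$ and $b$. Put $w=(\Lambda-\vartheta/\eta-\vartheta)/2$. Since $\eta\to0$ and $\eta\Lambda\to\theta>\vartheta$, we have $w\to\infty$. Let $u_a$ and $u_b$ be uniform on $[\vartheta/\eta,\vartheta/\eta+w]$, and let
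\[
u=u_a\otimes u_b,\qquad\zeta=u_a^*\otimes u_b^*-u .
\]
The total variation norm of $\zeta$ is at most $(1+2/w)^2-1$, which tends to zero. Also $\widehat\zeta=(Z_{01}Z_{10}-1)\widehat u$. By (\ref{eq:move}) and (\ref{eq:riemann}), $(\widehat\nu_0-\widehat\nu_1)\widehat u=\widehat H\,\widehat\zeta$. If $\zeta_+$ and $\zeta_-$ are the positive and negative parts of $\zeta$, the measures
\[
G_0=\nu_0\otimes u+H\otimes\zeta_-,\qquad G_1=\nu_1\otimes u+H\otimes\zeta_+
\]
are thus twins.

Their tables are admissible for $\Gamma^{\rm ex}$, because $s\le\eta a$, $t\le\eta b$, and each column total is at most $\vartheta/\eta+w+\vartheta<\Lambda$. The measure $H$ depends only on $\vartheta$, so (\ref{eq:masses}) gives $\phi_0/\phi_1\to1/\beta(\vartheta)$. Applying (\ref{eq:lecam}) at each $(\delta,\Lambda)$ completes (b). \QED

\section{Proof of Theorem 4}

Write $L=L_N$, $\bar\lambda=\Lambda/(N-1)$ and $\chi=P_B-P_A$. By the symmetry of $L$,
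\begin{gather*}
1-S_N=\frac1N\sum_iL(x_i,y_i)+\frac1N\sum_{i<j}h_{ij},\\
h_{ij}=L(x_i,y_j)+L(x_j,y_i)-L(x_i,x_j)-L(y_i,y_j).
\end{gather*}
The two marginals have the same support. On it, $P_B(\cB_N(v))\le\bar\lambda$ and $|\chi(\cB_N(v))|\le\varepsilon\bar\lambda$. We have
\[
E[h_{12}]=-\sum_{v,v'}L(v,v')\chi(v)\chi(v'),
\]
so $|E[h_{12}]|\le\varepsilon^2\bar\lambda$. This gives the bound on the bias.

Let $\bar h_i=E[h_{ij}\mid x_i,y_i]=\chi(\cB_N(x_i))-\chi(\cB_N(y_i))$, so that $|\bar h_i|\le2\varepsilon\bar\lambda$. Up to a constant, $N(1-S_N)$ equals
\[
\sum_i\big(L(x_i,y_i)+(N-1)\bar h_i\big)+\sum_{i<j}\big(h_{ij}-\bar h_i-\bar h_j+E[h_{12}]\big).
\]
The first sum has independent terms, so its standard deviation is at most $\sqrt N(1/2+2\varepsilon\Lambda)$. The terms of the second sum are uncorrelated, each with variance at most $E[h_{12}^2]$. As $h_{12}^2$ is at most twice the sum of its four indicators, $E[h_{12}^2]\le2(4+\varepsilon)\bar\lambda\le10\bar\lambda$. So the second sum has variance at most $5\Lambda N$. Adding the two standard deviations gives the bound on the variance.

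For the converse, use the copies (\ref{eq:copies}) and Lemma~\ref{lem:box} with $\varepsilon'=\varepsilon$ and $\ell=\Lambda/4$. At the value $x_{k,0}=y_{k,1}$, the marginals are $P_A=(a+s)/m$ and $P_B=(a+t)/m$, and $|s-t|\le\varepsilon\ell\le\varepsilon(a+t)$. The value $x_{k,1}=y_{k,0}$ is treated in the same way. So the priors of Lemma~\ref{lem:transfer} are carried by $\cP_N^\varepsilon$, and the argument for (\ref{eq:lecam}) gives the bound $\Lambda\varepsilon^2/432$. \QED

\section{Proof of Theorem 5}

The relation $c_N$ is reflexive and symmetric, so it is not transitive. Choose $\omega_1,\omega_2,\omega_3$ such that $\omega_2$ agrees with the other two, which disagree with each other. Put $x_{k,i}=y_{k,i}=(2k-1,\omega_i)$ for $i\le3$, and $x_{k,4}=y_{k,4}=(2k,\omega_1)$. This gives $\lfloor K_N/2\rfloor$ copies of the symmetric pattern $\Gamma_{ij}=I(j\in B_i)$, where
\[
B_1=\{1,2\},\quad B_2=\{1,2,3\},\quad B_3=\{2,3\},\quad B_4=\{4\}.
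\]
Let $\mu^\circ$ be a table with one small positive value on the diagonal and one much smaller positive value elsewhere, so that all nearby tables are admissible. With $\mathbf e_i$ the coordinate vectors and $\xi=(\xi_{ij})_{i,j\le2}$ near zero, let
\[
\mu(\xi)=\mu^\circ+\sum_{i,j\le2}\xi_{ij}(\mathbf e_i-\mathbf e_4)(\mathbf e_j-\mathbf e_4)^\top .
\]
All the row and column totals of these tables equal one constant. Every problem built from $K$ of them thus has $P_A=P_B=Q_N$, the uniform distribution on the $4K$ values.

The generating function of the margins depends on $\xi$ only through the factor
\[
\exp\sum_{i,j\le2}\xi_{ij}(z_i-z_4)(z'_j-z'_4).
\]
It is therefore annihilated by John's ultrahyperbolic operator \cite{john},
\[
\square=\frac{\partial^2}{\partial\xi_{11}\partial\xi_{22}}-\frac{\partial^2}{\partial\xi_{12}\partial\xi_{21}} .
\]
Let $\psi$ be a smooth probability density with compact support near zero. Let $G_0$ and $G_1$ be the images under $\xi\mapsto\mu(\xi)$ of the positive and negative parts of $(\square\psi)\,d\xi$. Integration by parts shows that $\widehat G_0=\widehat G_1$, and that
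\begin{equation}\label{eq:parts}
\int f\,dG_0-\int f\,dG_1=\int\psi\,\square f\,d\xi
\end{equation}
for every smooth $f$.

For the Poisson counts of one table, let $\mathcal E_i$ be the event that the columns in $B_i$ are empty, and let $\mathcal E'_j$ be the event that the rows in $B_j$ are empty. Put
\[
g_{ij}(\mu)=\Pr(\mathcal E_i\cap\mathcal E'_j),\qquad f(\mu)=\sum_{i,j}\Gamma_{ij}\,\mu_{ij}\,g_{ij}(\mu).
\]
An individual in a linked cell $(i,j)$ forms a retained link exactly when no other individual falls in these columns or rows. So, in the problems of Lemma~\ref{lem:transfer},
\[
\tau=\sum_{k}\sum_{i,j}\Gamma_{ij}\frac{\mu^k_{ij}}m\Big(1+\frac{\log g_{ij}(\mu^k)}m\Big)^{N-1}=\frac1m\sum_kf(\mu^k)+o(1).
\]

It remains to compute $\square f$. As the row and column totals are fixed, $g_{ij}$ is a constant times $\exp\sum_{i'\in B_j,\,j'\in B_i}\mu_{i'j'}$. Let $\bar\xi$ be the sum of the four $\xi_{ij}$.
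\begin{itemize}
\item The terms of $f$ with $i=3$ depend only on the second column of $\xi$, and those with $j=3$ only on its second row. The term $(4,4)$ depends only on $\bar\xi$. All of these are annihilated by $\square$.
\item For $i,j\le2$, $g_{ij}$ is a constant times $e^{\bar\xi}$. Hence $\square(\mu_{ij}g_{ij})$ equals $g_{ij}$ if $i=j$ and $-g_{ij}$ otherwise.
\end{itemize}
Since $\mathcal E_2\subset\mathcal E_1$ and $\mathcal E'_2\subset\mathcal E'_1$, we get
\[
\square f=g_{11}+g_{22}-g_{12}-g_{21}=\Pr\big((\mathcal E_1\setminus\mathcal E_2)\cap(\mathcal E'_1\setminus\mathcal E'_2)\big).
\]
This is positive, because the event occurs when the only individual is in cell $(3,3)$. By (\ref{eq:parts}), $G_0$ and $G_1$ are nonzero, hence twins, and $\phi_0>\phi_1$. Lemma~\ref{lem:transfer} and the argument for (\ref{eq:lecam}) give the claim for $\tau$.

Finally, the number of retained links per record is observed, and in these problems its variance is $O(1/N)$ by the Efron--Stein inequality. Its mean is $\tau$ plus the expected number of retained false links per record. So the same lower bound holds for the latter. \QED

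\end{document}
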